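\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Opnr}{\mathrm{Op}_{\mathrm{nr}}}
\newcommand{\piref}{\pi_{\mathrm{ref}}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\heff}{h_{\mathrm{eff}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof of the semi- and non-relativistic limit]
{A Short Proof of the Semi- and Non-relativistic Limit of the Dirac Dynamics}
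\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"urst and Lein showed that the Dirac dynamics of electronic states is
approximated, to all orders in $1/c$, by the dynamics of a semi-relativistic
magnetic pseudodifferential operator. We give a short, self-contained proof of
their theorem. The projection and the intertwining unitary are written as signs
of gapped operators, which makes the decoupling exact. One lemma, applied twice,
then yields their symbols and expansions. No recursive construction, Moyal
expansion or pseudodifferential commutator criterion is needed.

The same formulas give the non-relativistic limit. Here the energy window has to
be corrected: we show that the estimate fails for the window originally stated,
and prove it for states of bounded non-relativistic energy.
\end{abstract}
\maketitle

\section{Introduction}
Put $\delta=1/c$. After division by $c^2$, the Dirac hamiltonian of a particle of
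mass $m>0$ in static external fields is the operator
\[
 H=m\beta+\delta Q+\delta^2V,\qquad Q=\alpha\cdot p,\qquad
 p=-i\eps\nabla-\delta A
\]
on $L^2(\R^3,\mathbb{C}^4)$. Here $\eps>0$ is fixed, $B=\nabla\wedge A$ is the
magnetic field, and $\alpha_j,\beta$ are the Dirac matrices in the standard
representation. The matrix $\piref=\frac12(1+\beta)$ projects onto the upper two
components. With $\Sigma=\sigma\oplus\sigma$ we have
\begin{equation}\label{clifford}
 (\alpha\cdot a)(\alpha\cdot b)=a\cdot b+i\Sigma\cdot(a\wedge b),\qquad
 p\wedge p=i\eps\delta B,\qquad Q^2=p^2-\eps\delta\,\Sigma\cdot B .
\end{equation}

The main theorem of F\"urst and Lein \cite[Theorem~4.4]{FL} provides a projection
$\Pi$, a unitary $U$ and an effective hamiltonian which reproduce $e^{-itH}\Pi$
to all orders in $\delta$. Their symbols have complete expansions in $\delta$,
and the effective hamiltonian is explicit up to third order. The proof in
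\cite{FL} builds $U$ order by order in a magnetic Weyl calculus. We use instead
the closed formulas
\begin{equation}\label{def}
 \lambda=\sgn H,\qquad \Pi=\tfrac12(1+\lambda),\qquad
 U=\beta\sgn(\beta+\lambda),\qquad \Heff=\piref\,UHU^*\piref .
\end{equation}
This $U$ is Eriksen's transformation \cite{Eri}, and it decouples the dynamics
exactly. The task is to show that these operators have symbols with the required
expansions. In the transversal gauge centred at a point, $H$ is the free Dirac
operator plus a constant plus $\delta^3W$, where $W$ lowers the order of symbols
by one. Each step of the resolvent expansion therefore gains three powers of
$\delta$ and two powers of momentum, so a crude bound on the remainder suffices.
The same argument applies to $\beta+\lambda$. This gives the theorem in full
(Theorem~\ref{thm:sr}).

The non-relativistic companion \cite[Theorem~5.6]{FL} is false as stated, already
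without fields. We show this in Section~\ref{sec:window} and prove it with a
corrected energy window (Theorem~\ref{thm:nr}). All references to \cite{FL} are
to the arXiv version.

\subsection{Assumptions}
The hypotheses are those of \cite{FL}, and they are in force throughout.
\begin{assumption}\label{ass}
$V$, $A$ and $B$ are real and smooth. All derivatives of $V$ and $B$, including
those of order zero, are bounded. All derivatives of $A$ are polynomially bounded.
\end{assumption}
We take $0<\delta\le\delta_0\le1$ with $\delta_0^2\|V\|_\infty\le m/4$.
Constants never depend on $\delta$. We write $\jp{\xi}=(1+\xi^2)^{1/2}$, and
$\Sch$ is the Schwartz space. Beyond textbook analysis we quote one fact: a Dirac
operator with a smooth hermitian potential is essentially selfadjoint on
$C_c^\infty$ \cite[Theorem~4.3]{Tha}. In particular $\Sch$ is a core for $H$.

\subsection{Structure of the paper}
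Section~\ref{sec:exact} establishes the exact decoupling. The two limits are
treated in Sections~\ref{sec:sr} and~\ref{sec:nr}, and earlier work is discussed
in Section~\ref{sec:disc}. The appendix evaluates the explicit coefficients.

\section{Exact decoupling}\label{sec:exact}
\subsection{Signs of gapped operators}
Let $K$ be selfadjoint with $|K|\ge\mu>0$, and put $R=(K-i\eta)^{-1}$. By the
spectral theorem, $\sgn K=\frac1\pi\int_\R R\dd\eta$ as a strong principal value.
Suppose $K=K_0+Y$, where $K_0$ is another such operator, with resolvent $R_0$.
Iterating $R=R_0-RYR_0$ gives, for every $J\ge1$,
\begin{equation}\label{dyson}
 \sgn K-\sgn K_0=\frac1\pi\int_\R
 \Bigl(\sum_{j=1}^{J-1}R_0(-YR_0)^j+R(-YR_0)^J\Bigr)\dd\eta .
\end{equation}
When $Y$ is unbounded we use this on $\Sch$, which $Y$ and $R_0$ will preserve.
A subscript $B$ marks the operators obtained by setting $V=0$.

\begin{lem}\label{lem:exact}
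We have $|H|\ge 3m/4$ and $|\beta+\lambda|\ge1$. The operator $U$ is unitary,
$U^*=\beta U\beta$ and $U\Pi U^*=\piref$. With $E_B=(m^2+\delta^2Q^2)^{1/2}$,
\begin{equation}\label{susy}
 U_B=\frac{E_B+m+\delta\beta Q}{\sqrt{2E_B(E_B+m)}},\qquad
 U_BH_BU_B^*=\beta E_B .
\end{equation}
\end{lem}
\begin{proof}
Since $\beta Q=-Q\beta$, the operator $|H_B|=E_B\ge m$ commutes with $\beta$, and
$(\beta+\lambda_B)^2=2+2m/E_B\ge2$. Hence $|H|\ge3m/4$, and \eqref{dyson} with
$J=1$ gives
\[
 \|\lambda-\lambda_B\|\le\frac1\pi\int_\R\frac{m/4}{(3m/4)^2+\eta^2}\dd\eta
 =\frac13 .
\]
So $|\beta+\lambda|\ge\sqrt2-\frac13>1$, and $\sgn(\beta+\lambda)$ is a
selfadjoint unitary. Now $(\beta+\lambda)\lambda=\beta(\beta+\lambda)$, and
$(\beta+\lambda)^2$ commutes with $\beta$ and $\lambda$. It follows that
$U\lambda=\beta U$. For $V=0$, inserting $\lambda_B=H_B/E_B$ gives the formula for
$U_B$. It commutes with $E_B$, so
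$U_BH_BU_B^*=U_B\lambda_BU_B^*E_B=\beta E_B$.
\end{proof}

Since $\Pi$ is a spectral projection of $H$, the operator $UHU^*$ commutes with
$\piref$. Thus $\Heff$ is selfadjoint, and
\begin{equation}\label{exactdyn}
 [H,\Pi]=0,\qquad e^{-itH}\,\Pi=U^*e^{-it\Heff}\,U\,\Pi\qquad(t\in\R).
\end{equation}

\subsection{An a priori bound}
Put $\ell=\eps\delta$ and let $y\in\R^3$. A \emph{word} is a product of operators
chosen from $(x_j-y_j)/\ell$ and $p_j$, $j=1,2,3$. A subword is obtained by
deleting any of the factors.

\begin{lem}\label{lem:apriori}
Let $K=H-v$ with $v\in[-m/4,m/4]$, or let $K=\beta+\lambda$. Let $T$ be
$\jp\eta(K-i\eta)^{-1}$ or $\sgn K$. Then $T\Sch\subset\Sch$, and for every
word $w$,
\[
 \|wT\psi\|\le C\sum_{w'\text{ subword of }w}\|w'\psi\|,
\]
where $C$ depends on the length of $w$ but not on $\delta,y,v,\eta$.
\end{lem}
\begin{proof}
Let $L$ be one of the six operators, and let $\partial_LT$ be the norm derivative
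of $e^{isL}Te^{-isL}-T$ at $s=0$. If $T$ is bounded and $\partial_LT$ exists,
then $T$ preserves the domain of $L$ and $[L,T]=-i\partial_LT$.

By \eqref{clifford}, $[L,H]$ is multiplication by a matrix function whose
derivatives are bounded uniformly in $\delta$. Conjugation by $e^{isL}$ fixes
such a function or translates it by $\eps s$ along an axis. So $K=H-v$ has the
following property: all $\partial_{L_1}\cdots\partial_{L_n}K$ with $n\ge1$ exist
and are uniformly bounded.

For any gapped $K$ with this property, the formula
$\partial_LR=-R(\partial_LK)R$ and the Leibniz rule show that all iterated
derivatives of $R$ are $O(\jp\eta^{-2})$. Integration in $\eta$ shows that those
of $\sgn K$ are bounded. In particular $K=\beta+\lambda$ has the property too.
Commuting $T$ to the left of $w$ gives the estimate. Finally, the common domain
of all words is $\Sch$, by the assumption on $A$.
\end{proof}

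\section{Semi-relativistic limit}\label{sec:sr}
\subsection{Symbols}
For a matrix-valued symbol $f$, put
$\check f(y,z)=(2\pi)^{-3}\int e^{iz\cdot\xi}f(y,\xi)\dd\xi$. Its
semi-relativistic magnetic Weyl quantization $\Op(f)$, called
$\Op^A_{\mathrm{sr}}(f)$ in \cite{FL}, has the kernel
\begin{equation}\label{kernel}
 \ell^{-3}e^{i\varphi(x,y)}\,\check f\Bigl(\frac{x+y}2,\frac{x-y}\ell\Bigr),
 \qquad\varphi(x,y)=\frac\delta\eps\int_{[y,x]}A .
\end{equation}
Thus $\Op(\xi)=\delta p$. The product $\sharp$ is defined by
$\Op(f\sharp g)=\Op(f)\Op(g)$. We will not need a formula for it. Let
$H_0=m\beta+\alpha\cdot\xi$, $H_{\mathrm{sr}}=H_0+\delta^2V$, and
\[
 E=\sqrt{m^2+\xi^2},\qquad\pi_0=\tfrac12(1+H_0/E),\qquad
 u_0=\frac{E+m+\beta\,\alpha\cdot\xi}{\sqrt{2E(E+m)}} .
\]
As in Lemma~\ref{lem:exact}, $u_0=\beta\sgn(\beta+H_0/E)$ and
$u_0H_0u_0^*=\beta E$.

We obtain expansions by treating $\delta$ as one more variable of the symbol.
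\begin{defn}
$\E^s$ is the Fr\'echet space of smooth $4\times4$ matrix functions
$f(\delta,y,\xi)$ on $(0,\delta_0]\times\R^3\times\R^3$ such that, for all $n,a,b$,
\[
 |\partial_\delta^n\partial_y^a\partial_\xi^bf|
 \le C_{nab}\jp\xi^{s-\frac23n-|b|}.
\]
\end{defn}
Such an $f$ extends smoothly to $\delta=0$. Let $S^s$ be the H\"ormander class
$S^s_{1,0}$. By Taylor's formula there are $f_n\in S^{s-2n/3}$ such that
$\delta^{-N}(f-\sum_{n<N}\delta^nf_n)$ is bounded in $S^{s-2N/3}$ for every $N$.
The class $S^s_{\mathrm{sr}}$ of \cite[Definition~4.1]{FL} is defined in the same
way, with the weaker bound in $S^{s-N/3}$. Hence
\begin{equation}\label{incl}
 \delta^3\E^{s-2}\subset\E^s\subset S^s_{\mathrm{sr}} .
\end{equation}

\subsection{Effective quantum dynamics}
\begin{thm}[Semi-relativistic limit]\label{thm:sr}
The operators \eqref{def} satisfy the exact identities \eqref{exactdyn}. There
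are $\pi',u'\in\E^{-2}$ and $h'\in\E^{-1}$ such that:
\begin{enumerate}[(i)]
\item $\Pi=\Op(\pi)$ with $\pi=\pi_0+\delta^3\pi'\in S^0_{\mathrm{sr}}$, and
 $\|\Pi-\Op(\pi_0)\|\le C\delta^3$;
\item $U=\Op(u)$ with $u=u_0+\delta^3u'\in S^0_{\mathrm{sr}}$, and
 $\|U-\Op(u_0)\|\le C\delta^3$;
\item $\Heff$ is the closure of $\Op(\heff)|_\Sch$, where
 \[
  \heff=\piref\,u\sharp H_{\mathrm{sr}}\sharp u^*\,\piref
  =(E+\delta^2V)\piref+\delta^3h'
 \]
 and
 \begin{equation}\label{h3}
  h'|_{\delta=0}=-\frac{\eps}{2E(E+m)}
  \bigl((E+m)B-\nabla V\wedge\xi\bigr)\cdot\sigma\oplus0 .
 \end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
This contains \cite[Theorem~4.4]{FL}, with both $O(c^{-\infty})$ errors of that
theorem equal to zero. Its assertion $\heff\in S^1_{\mathrm{sr}}$ needs a comment,
because the coefficient $V$ of $\delta^2$ does not lie in $S^{1-4/3}$. By
\eqref{incl}, $\heff-\delta^2V\piref$ belongs to $S^1_{\mathrm{sr}}$ as defined.
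The whole of $\heff$ belongs to it if one asks only for $f_n\in S^{s-n/3}$, as
the proofs in \cite{FL} do.
\end{remark}

For the proof we let operators act directly on symbols. The topology of
$\E^{-\infty}=\bigcap_s\E^s$ is given by the norms
\[
 |f|_M=\max_{n+|a|+|b|\le M}\ \sup\,
 \jp\xi^M|\partial_\delta^n\partial_y^a\partial_\xi^bf| ,
\]
and $|\cdot|_M$ is continuous on $\E^{-M}$. A continuous linear map $T$ of
$\E^{-\infty}$ into itself is called \emph{tame}. It has \emph{order $k$} if, for
every $s$, it is continuous from the seminorms of $\E^s$ to those of $\E^{s+k}$.
Orders add under composition. Multiplication by an element of $\E^k$ has order
$k$. In particular $\delta$ has order $2/3$. Multiplication of $\check f$ by $z$
is the operator $i\nabla_\xi$, which we also call $z$. It has order $-1$.

A map of order $k$ extends to a map $\E^s\to\E^{s+k}$. Indeed, if
$\theta\in C_c^\infty$ equals $1$ near $0$, the cutoffs $\theta(\xi/r)f$ of
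$f\in\E^s$ are bounded in $\E^s$ and converge to $f$ in $\E^{s+1}$ as
$r\to\infty$. For the operators below, this extension is their usual action on
tempered distributions.

\begin{lem}\label{lem:shift}
Define $(\Theta_tf)^\vee(y,z)=\check f(y+t\ell z,z)$. Then $\Theta_t$ has order
$0$, uniformly for $|t|\le1$, and it is the identity at $\delta=0$.
\end{lem}
\begin{proof}
By the chain rule, $\Theta_t$ is tame uniformly in $t$. The operator
$N=\ell z\cdot\nabla_y$ has order $-1/3$, and Taylor's formula reads
\[
 \Theta_t=\sum_{j<J}\frac{t^jN^j}{j!}
 +\int_0^t\frac{(t-t')^{J-1}}{(J-1)!}\,\Theta_{t'}N^J\dd t' .
\]
The sum has order $0$. Given a seminorm $q$ of $\E^s$, choose $M$ with
$q(\Theta_{t'}g)\le C|g|_M$. Then choose $J$ with $s-J/3\le-M$, so that
$|N^Jf|_M$ is bounded by a seminorm of $f$ in $\E^s$.
\end{proof}

We now pass to the transversal gauge centred at $y$, by means of the unitary
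\[
 (G_y\psi)(z)=\ell^{3/2}e^{-i\varphi(y+\ell z,y)}\psi(y+\ell z).
\]
For an operator $T$ on $\Sch$, define $\widetilde T$ by
$(\widetilde Tf)^\vee(y,\cdot)=G_yTG_y^*\check f(y,\cdot)$, acting on each column.
The map $T\mapsto\widetilde T$ respects products and, for each $y$, functional
calculus.

\begin{lem}\label{lem:gauge}
\begin{enumerate}[(i)]
\item $\widetilde H=\delta^2V(y)+H_0+\delta^3W$, where the operator
 \[
  W=\eps\int_0^1\Bigl(z\cdot\nabla V(y+t\ell z)
  -t\,\alpha\cdot\bigl(B(y+t\ell z)\wedge z\bigr)\Bigr)\dd t
 \]
 has order $-1$.
\item For $K$ as in Lemma~\ref{lem:apriori}, the operators
 $\jp\eta(\widetilde K-i\eta)^{-1}$ are equicontinuous on $\Sch$ as
 $\delta,y,v,\eta$ vary.
\item If $T$ and $T^*$ preserve $\Sch$ and $\widetilde T$ has finite order, then
 $T=\Op(\Theta_{-1/2}\widetilde T1)$. Here $1\in\E^0$ is the unit matrix.
\end{enumerate}
\end{lem}
\begin{proof}
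Differentiation under the integral gives
$A(x)-\nabla_x\int_{[y,x]}A=\int_0^1t\,B(y+t(x-y))\wedge(x-y)\dd t$. Therefore
$G_y$ transforms $(x-y)/\ell$ into $z$, and $\delta p$ into
\begin{equation}\label{Plocal}
 -i\nabla_z-\eps\delta^3\int_0^1t\,B(y+t\ell z)\wedge z\dd t .
\end{equation}
This gives the formula in (i). If $g$ is a component of $B$ or $\nabla V$, then
multiplication by $g(y+t\ell z)$ is $\Theta_t\,g(y)\,\Theta_{-t}$, which has order
$0$. So $W$ has order $-1$.

The integral in \eqref{Plocal} and all its $z$-derivatives are $O(\jp z)$,
uniformly in $\delta$ and $y$. Hence the $L^2$ norms of products of $z$ and
\eqref{Plocal} applied to $\psi$ define the topology of $\Sch$, uniformly in
$\delta$ and $y$. As $\delta\le1$, Lemma~\ref{lem:apriori} remains true with
$\delta p$ in place of $p$. This proves (ii).

For (iii), note that $\check1$ is the point mass at $z=0$. The kernel of $T$ is
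obtained by applying $T$ to the point mass at $y$. So it equals
$\ell^{-3}e^{i\varphi(x,y)}(\widetilde T1)^\vee(y,z)$ with $z=(x-y)/\ell$. Since
$y=\frac12(x+y)-\frac12\ell z$, the claim follows from \eqref{kernel}.
\end{proof}

\begin{lem}[Sign lemma]\label{lem:sign}
Let $k\in\{0,1\}$, and let $K_0(\xi)\in S^k$ be hermitian with
$|K_0(\xi)|\ge\mu\jp\xi^k$ for some $\mu>0$. Let $K=K_{\delta,y}$ be selfadjoint
operators on $L^2(\R^3_\xi,\mathbb C^4)$ with $|K|\ge\mu$. Suppose that
$K=K_0+\delta^3Y$ on $\Sch$, with $Y$ of order $k-2$, and that the operators
$\jp\eta(K-i\eta)^{-1}$ are equicontinuous on $\Sch$ as $\delta,y,\eta$ vary. Then
\[
 \sgn K=\sgn K_0+\delta^3Y',\qquad Y'\text{ of order }-2,\qquad
 Y'|_{\delta=0}=-\frac1\pi\int_\R R_0\,Y|_{\delta=0}\,R_0\dd\eta .
\]
\end{lem}
\begin{proof}
All orders in this proof are uniform in $\eta$. We have
$|R_0|\le C\min(\jp\xi^{-k},\jp\eta^{-1})$ and
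$\nabla_\xi R_0=-R_0(\nabla_\xi K_0)R_0$. So $R_0$ has order $-k$ and
$\jp\eta R_0$ has order $0$. By \eqref{dyson},
\[
 \pi Y'=\sum_{j=1}^{J-1}\delta^{3j-3}\int R_0(-YR_0)^j\dd\eta
 +\int R\,\delta^{3J-3}(-YR_0)^J\dd\eta .
\]

\emph{The terms of the sum.} The operator $R_0(YR_0)^j$ has order $-2j-k$. It
contains at least two factors $R_0$, so $\jp\eta^2R_0(YR_0)^j$ has order $-2j+k$.
We use both estimates at each $\xi$. Since
\[
 \int_\R\min\bigl(\jp\xi^{-k},\jp\xi^k\jp\eta^{-2}\bigr)\dd\eta\le4,
\]
the $j$th integral has order $-2j$. After multiplication by $\delta^{3j-3}$ it
has order $-2$.

\emph{The remainder.} As $K$ is tame, applying it to functions of $\xi$ alone
shows that it is a smooth family of operators on $\Sch$, and that each of its
derivatives in $(\delta,y)$ is equicontinuous. By the resolvent identity and the
hypothesis, $R$ is smooth in $(\delta,y)$ as well, with
$\partial R=-R(\partial K)R$. Thus $\jp\eta R$ is tame, uniformly in $\eta$.
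Given a seminorm $q$ of $\E^{s-2}$, there is therefore an $M$, independent of
$J$, such that
\[
 q(R\,\delta^{3J-3}g)\le C_J\jp\eta^{-1}|g|_M .
\]
The operator $\jp\eta(YR_0)^J$ has order $k-2J$. Choose $J$ with $s+k-2J\le-M$,
and take $g=(YR_0)^Jf$. Then $q$ of the last integrand is at most $\jp\eta^{-2}$
times a seminorm of $f$ in $\E^s$. So $Y'$ has order $-2$. Taking $J=2$ gives its
value at $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sr}]
Since $|\delta^2V(y)|\le m/4$, subtracting this constant from $H$ changes neither
its sign nor the existence of a gap. So $\widetilde\lambda=\sgn(H_0+\delta^3W)$.
By Lemma~\ref{lem:gauge}, the sign lemma applies with $k=1$, and
\[
 \widetilde\lambda=H_0/E+\delta^3\lambda',\qquad\lambda'\text{ of order }-2 .
\]
It then applies with $k=0$ to $\beta+\widetilde\lambda$, because
$|\beta+H_0/E|\ge\sqrt2$. This gives $\widetilde U=u_0+\delta^3U'$ with $U'$ of
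order $-2$. Multiplying out, and using $U^*=\beta U\beta$, we find
\begin{equation}\label{X}
 \widetilde U\widetilde H\widetilde U^*=\delta^2V(y)+\beta E+\delta^3X,
 \qquad X\text{ of order }-1 .
\end{equation}
The operators $\Pi$, $U$ and $U^*$ preserve $\Sch$ by Lemma~\ref{lem:apriori}.
The map $\Theta_{-1/2}$ fixes functions of $\xi$ alone and functions of $y$
alone. So Lemma~\ref{lem:gauge}(iii) gives the symbols in (i)--(iii), with
\[
 \pi'=\tfrac12\Theta_{-1/2}\lambda'1,\qquad u'=\Theta_{-1/2}U'1,\qquad
 h'=\piref(\Theta_{-1/2}X1)\piref .
\]
Since $U\Sch=\Sch$, this space is a core for $UHU^*$, and hence for $\Heff$.

If $r\in\E^{-2}$, then $r$ is square integrable in $\xi$ and $\partial_\xi^br$ is
integrable for $|b|\ge2$, uniformly in $\delta$ and $y$. Thus $\check r$ is a
function, with $|\check r(y,z)|\le C\min(|z|^{-2},|z|^{-4})$. Schur's test
applied to \eqref{kernel} gives $\|\Op(r)\|\le C$, which proves the two norm
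estimates. The coefficient \eqref{h3} is evaluated in Appendix~\ref{app:sr}.
\end{proof}

\section{Non-relativistic limit}\label{sec:nr}
Put $\Opnr(f)=\Op\bigl(f(x,\xi/\delta)\bigr)$, so that $\Opnr(\xi)=p$. For a
polynomial in $\xi$ this is the symmetrically ordered differential operator. The
effective symbol in \cite[Theorem~5.6]{FL} is
\[
 h^{(4)}=\Bigl[m+\delta^2\Bigl(\frac{\xi^2}{2m}+V\Bigr)
 -\delta^3\frac{\eps B\cdot\sigma}{2m}
 +\delta^4\Bigl(-\frac{|\xi|^4}{8m^3}
 +\frac{\eps(\nabla V\wedge\xi)\cdot\sigma}{4m^2}
 +\frac{\eps^2\Delta V}{8m^2}\Bigr)\Bigr]\oplus0 .
\]
Let $H^{(4)}$ be any selfadjoint extension of $\Opnr(h^{(4)})|_\Sch$.

\subsection{The energy window}\label{sec:window}
Let $\Lambda\subset\R$ be compact, and let $\chi\in C_c^\infty(\R,[0,1])$ equal
$1$ on $\Lambda$. The theorem just cited asserts the estimate \eqref{nr} below
with the cutoffs $\chi(H)$ and $1_\Lambda(H)$. This cannot hold.

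To see why, take $A=0$, $V=0$ and $\Lambda=[m,2m]$. Every operator in the
estimate is then a matrix function of $q=\delta p$, and this function does not
depend on $\delta$. The estimate would thus force the left-hand side to vanish
for all $t$. But for small $q\ne0$, the number $E(q)$ differs from both
eigenvalues $0$ and $m+q^2/2m-|q|^4/8m^3$ of $h^{(4)}$. So the coefficient of
$e^{-itE(q)}$ on the left is $\pi_0(q)\,\pi^{(4)}\,\pi_0(q)$. It tends to
$\piref\neq0$ as $q\to0$, a contradiction.

A fixed window for $H$ admits velocities comparable to $c$. We fix a window for
the unscaled energy above the rest energy instead, and put
\[
 \chi_c=\chi\bigl(c^2(H-m)\bigr),\qquad 1_c=1_\Lambda\bigl(c^2(H-m)\bigr).
\]

\subsection{Effective quantum dynamics}
\begin{thm}[Non-relativistic limit]\label{thm:nr}
There are symbols $\pi^{(4)}=\piref+\sum_{n=1}^4\delta^n\pi_n$ and
$u^{(4)}=1+\sum_{n=1}^4\delta^nu_n$, where $\pi_n$ and $u_n$ are polynomials in
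$\xi$ of degree at most $n$ with $C_b^\infty$ coefficients, such that for all
large $c$ and all $t\in\R$,
\begin{equation}\label{nr}
 \Bigl\|\Bigl(e^{-itH}-\bigl(\Opnr(u^{(4)})\chi_c\bigr)^*e^{-itH^{(4)}}
 \Opnr(u^{(4)})\Bigr)\Opnr(\pi^{(4)})\,\chi_c1_c\Bigr\|
 \le C\,\frac{1+|t|}{c^5}.
\end{equation}
\end{thm}

Let $\|\psi\|_n$ be the sum of $\|w\psi\|$ over the words $w$ of length at most
$n$ in $p_1,p_2,p_3$. Let $H_A^\infty$ be the intersection of the completions of
$\Sch$ in these norms. For an operator on $H_A^\infty$, we write
$T=O_A(\delta^k)$ if for each $n$ there are $n'$ and $C$ with
$\|T\psi\|_n\le C\delta^k\|\psi\|_{n'}$. The operators $T$ of
Lemma~\ref{lem:apriori} are $O_A(1)$.

\begin{lem}\label{lem:energy}
We have $\|\chi_c\psi\|_n\le C_n\|\psi\|$ for all $n$. If $f$ is continuous and
$|f(s)|\le C|s|^k$, then $f(\delta Q)=O_A(\delta^k)$.
\end{lem}
\begin{proof}
The operator $S=c^2(H^2-m^2)$ is $p^2$ plus an operator of first order in $p$
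with coefficients bounded in $C_b^\infty$. If $w$ has length at most $n$, then
$\sum_j\|p_jw\psi\|^2=\langle w\psi,p^2w\psi\rangle$, and $p^2w-wS$ has order at
most $n+1$ in $p$. Hence
$\|\psi\|_{n+1}^2\le C\|\psi\|_n(\|S\psi\|_n+\|\psi\|_{n+1})$ on $\Sch$. This
gives $\|\psi\|_{n+1}\le C(\|S\psi\|_n+\|\psi\|_n)$, and by induction
\[
 \|\psi\|_n\le C_n\sum_{j\le n}\|S^j\psi\| .
\]
Since $(H-i)^{-1}$ preserves $\Sch$, this space is a core for every power of $H$.
So the inequality extends to the domain of $S^n$. The first claim follows because
$S$ is uniformly bounded on the range of $\chi_c$. For the second, take $V=0$, so
that $S=Q^2$, and use the spectral theorem.
\end{proof}

\begin{lem}\label{lem:nrexp}
There are symbols $\pi^{(4)},u^{(4)}$ of the form stated in Theorem~\ref{thm:nr}
such that $\Pi-\Opnr(\pi^{(4)})$, $U-\Opnr(u^{(4)})$ and $\Heff-\Opnr(h^{(4)})$
are $O_A(\delta^5)$.
\end{lem}
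\begin{proof}
Apply \eqref{dyson} with $K_0=m\beta$, $Y=\delta Q+\delta^2V=O_A(\delta)$ and
$J=5$. The remainder is $O_A(\delta^5)$ by Lemma~\ref{lem:apriori}. The other
terms are noncommutative polynomials in $\beta$, $\delta Q$ and $\delta^2V$,
since $R_0=(m\beta+i\eta)/(m^2+\eta^2)$. This expands $\lambda$. Applying
\eqref{dyson} again with $K_0=2\beta$ and $Y=\lambda-\beta=O_A(\delta)$ expands
$U$. Now order the products symmetrically, using \eqref{clifford}, and discard
the powers $\delta^n$ with $n\ge5$. The coefficients of $\Heff$ are evaluated in
Appendix~\ref{app:nr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nr}]
Let $\psi$ be a unit vector in the range of $1_c$, and put
$\psi_t=e^{-itH}\psi$. Then $\chi_c\psi_t=\psi_t$, and $\Pi\psi_t=\psi_t$ for
large $c$. By Lemmas~\ref{lem:energy} and~\ref{lem:apriori}, all norms
$\|U\psi_t\|_n$ are bounded uniformly in $t$ and $c$. We have
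$i\partial_tU\psi_t=\Heff U\psi_t$, so Lemma~\ref{lem:nrexp} and Duhamel's formula
give
\[
 \|e^{-itH^{(4)}}U\psi-U\psi_t\|\le C|t|\delta^5 .
\]
Lemmas~\ref{lem:energy} and~\ref{lem:nrexp} also show that, up to errors
$O(\delta^5)$ in norm,
\[
 \Opnr(\pi^{(4)})\psi=\psi,\qquad
 \Opnr(u^{(4)})\Opnr(\pi^{(4)})\psi=U\psi,\qquad
 \bigl(\Opnr(u^{(4)})\chi_c\bigr)^*=\chi_cU^* .
\]
Since $\chi_cU^*U\psi_t=\psi_t$, this proves \eqref{nr}.
\end{proof}

\section{Discussion and related literature}\label{sec:disc}
\subsection{Approximation of dynamics}
The statement of Theorem~\ref{thm:sr} and both effective hamiltonians are taken
from \cite{FL}. The term \eqref{h3} was computed in \cite{Lein}, and $h^{(4)}$
goes back to Foldy and Wouthuysen \cite{FW}. The proof in \cite{FL} adapts
space-adiabatic perturbation theory \cite{PST}. It uses the two-parameter
expansion of the magnetic Moyal product \cite{Lein}, the magnetic
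Calder\'on--Vaillancourt theorem \cite{IMP1} and magnetic Beals and Bony criteria
\cite{IMP2}. It also needs recursions for $\pi$ and $u$, a resummation, and a
final correction that makes $U$ unitary. In the present proof all of this is
replaced by \eqref{dyson}, Taylor's formula and Schur's test. The reason is that
$H$ itself has a spectral gap, whereas the adiabatic method is designed for a gap
in the symbol only.

\subsection{Block diagonalization methods}
Exact decoupling is not new. The unitary $U$ is due to Eriksen \cite{Eri}, and it
is the direct rotation of Davis \cite{Dav}. Its description by a sign comes from
the theory of pairs of projections \cite{ASS}. Formula \eqref{susy} is the
supersymmetric Foldy--Wouthuysen transformation \cite{Tha}. Rigorous exact block
diagonalizations with electric potentials are given in \cite{GNP,LT,SS,Cue}. The
closest to Lemma~\ref{lem:exact} are those of Langer and Tretter, for bounded
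potentials, and of Cuenin, who also allows singular potentials and constant
magnetic fields. Cordes \cite{Cor} constructed an exact pseudodifferential
decoupling without a small parameter. What Theorem~\ref{thm:sr} requires beyond
exact decoupling is an expansion in $1/c$ within magnetic symbol classes, and
Lemma~\ref{lem:sign} supplies it.

\subsection{Symbol estimates}
Removing the magnetic phase and expanding the resolvent in the transversal gauge
is the idea of Nenciu's gauge invariant perturbation theory \cite{Nen}.
Lemma~\ref{lem:apriori} is the usual commutator argument for inverses, as in
\cite{IMP2}. Encoding an expansion as smoothness of a rescaled kernel up to
$\delta=0$ is familiar from the tangent groupoid, see \cite{EY}. The contribution
here is to combine these devices in one lemma that covers both signs in
\eqref{def}.

\appendix
\section{Calculation of the effective hamiltonians}
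We write $T_{++}$ for the upper left $2\times2$ block of $T$.

\subsection{Semi-relativistic case}\label{app:sr}
Let $X_0$ and $W_0$ be the values at $\delta=0$ of the operators in \eqref{X} and
Lemma~\ref{lem:gauge}. We need $(X_01)_{++}$. With the fields evaluated at $y$,
\[
 W_0=\eps\,\nabla V\cdot z-\tfrac\eps2\,\alpha\cdot(B\wedge z),\qquad
 X_0=u_0W_0u_0^*+[Z,\beta E],\qquad Z=U'|_{\delta=0}\,u_0^* .
\]
By the last formula of Lemma~\ref{lem:sign}, used twice, $Z$ is a differential
operator in $\xi$ that depends linearly on $W_0$. The same then holds for $X_0$.
So we may treat $B=0$ and $V=0$ separately and add the results.

\emph{The case $B=0$.} We have $\int R_0^2\dd\eta=0$, since
$R_0^2=-i\partial_\eta R_0$. Hence
$\int R_0zR_0\dd\eta=i\int R_0(\nabla_\xi R_0)\dd\eta$ is a multiplication
operator. So are $\lambda'|_{\delta=0}$ and $Z$, and therefore
$[Z,\beta E]_{++}=0$. Put $g=\nabla V(y)$. By \eqref{clifford}, the block
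$(u_0\,g\cdot\nabla_\xi u_0^*)_{++}$ is a real scalar plus
$i\sigma\cdot(\xi\wedge g)/(2E(E+m))$. The scalar vanishes because this block is
antihermitian. Thus
\[
 (X_01)_{++}=i\eps\,(u_0\,g\cdot\nabla_\xi u_0^*)_{++}
 =\frac{\eps\,(\nabla V\wedge\xi)\cdot\sigma}{2E(E+m)} .
\]

\emph{The case $V=0$.} By \eqref{susy},
$(E+\delta^3\beta X)^2=m^2+\delta^2\widetilde Q^2$. Compare the terms of order
$\delta^3$, using \eqref{clifford} and \eqref{Plocal}. For $e=\beta X_0$ this
gives
\[
 Ee+eE=-\eps\,(\mathcal L+\Sigma\cdot B),\qquad
 \mathcal L=i(\xi\wedge B)\cdot\nabla_\xi .
\]
The map $e\mapsto Ee+eE$ is injective on differential operators, since it
multiplies the leading coefficients by $2E$. As $\mathcal L$ commutes with $E$,
we get $e=-\frac{\eps}{2E}(\mathcal L+\Sigma\cdot B)$. Since $\mathcal L1=0$, it
follows that $(X_01)_{++}=-\eps B\cdot\sigma/2E$. Adding the two cases proves
\eqref{h3}.

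\subsection{Non-relativistic case}\label{app:nr}
The resolvents of $H$ and $H_B$ differ from $R_0=(m\beta-i\eta)^{-1}$ by
$O_A(\delta\jp\eta^{-2})$, and $V$ commutes with $R_0$. So \eqref{dyson} with
$J=1$ gives
\[
 \lambda-\lambda_B=-\frac{\delta^2V}\pi\int R_0^2\dd\eta+O_A(\delta^3)
 =O_A(\delta^3).
\]
A second application gives $U=(1+Z)U_B$ with $Z=O_A(\delta^3)$. By \eqref{susy}
and Lemma~\ref{lem:energy},
\[
 E_B=m+\frac{\delta^2Q^2}{2m}-\frac{\delta^4Q^4}{8m^3}+O_A(\delta^6),\qquad
 U_B=1+\frac{\delta\beta Q}{2m}-\frac{\delta^2Q^2}{8m^2}+O_A(\delta^3).
\]
Thus $F=U_BHU_B^*=\beta E_B+\delta^2U_BVU_B^*$ equals $m\beta+O_A(\delta^2)$, and
\[
 UHU^*=(1+Z)F(1+Z)^{-1}=F+m[Z,\beta]+O_A(\delta^5).
\]
Since $[Z,\beta]_{++}=0$, we obtain
\[
 (\Heff)_{++}=\Bigl(m+\frac{\delta^2Q^2}{2m}-\frac{\delta^4Q^4}{8m^3}
 +\delta^2V-\frac{\delta^4}{8m^2}[Q,[Q,V]]\Bigr)_{++}+O_A(\delta^5).
\]
Finally, \eqref{clifford} gives $Q^2=p^2-\eps\delta\,\Sigma\cdot B$,
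$Q^4=\Opnr(|\xi|^4)+O_A(\delta)$ and
\[
 [Q,[Q,V]]=-i\eps[Q,\alpha\cdot\nabla V]
 =-\eps^2\Delta V-2\eps\,\Sigma\cdot(\nabla V\wedge p).
\]
Substituting these yields $\Heff=\Opnr(h^{(4)})+O_A(\delta^5)$.

\end{document}
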